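# Interval Decomposition over a Principal Ideal Domain by Splitting Off a Longest Bar

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every finitely-indexed persistence module of finite-dimensional vector spaces is a direct sum of interval modules. Luo and Henselman-Petrusek proved that a finitely-indexed persistence module of finitely-generated free modules over a principal ideal domain (PID) has such a decomposition exactly when all of its structure maps have free cokernels. We give a short proof of their theorem. For a longest nonzero structure map, Bézout's identity supplies one vector and one linear functional. The vector generates an interval submodule, the functional cuts out a complement, and induction finishes the proof. The same step gives a decomposition algorithm.

## 1 Introduction

A finitely-indexed *persistence module* over a ring $R$ is a sequence $f_0\to f_1\to\cdots\to f_m$ of $R$-modules and linear maps. Such sequences arise in topological data analysis as the homology of a growing family of spaces. When $R$ is a field and each $f_i$ is finite-dimensional, the sequence is a direct sum of *interval modules* [6], whose supports are the bars of its barcode. Over the integers this can fail, as $\mathbb Z\xrightarrow{\,2\,}\mathbb Z$ shows. The failure is closely tied to the dependence of barcodes on the coefficient field [3, 9, 11].

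Suppose that $R$ is a PID and that $f$ is *pointwise free and finitely-generated*, meaning that each $f_i$ is a free module of finite rank. Luo and Henselman-Petrusek [9] solved the following two problems.

**Problem 1.** Decide whether $f$ has an interval decomposition.

**Problem 2.** Construct such a decomposition when there is one.

Their main theorem answers Problem 1.

**Theorem 1 (Main theoretical result; [9, Theorem 1]).** *Let $R$ be a PID, and let $f:\{0,\dots,m\}\to R\text{-Mod}$ be pointwise free and finitely-generated. Then $f$ is a direct sum of interval modules if and only if every structure map $f(a\le b):f_a\to f_b$ has a free cokernel.*

We give a simpler proof of Theorem 1. The proof is constructive, so it also recovers their answer to Problem 2 [9, Theorem 2].

**Theorem 2 (Main computational result).** *For $f$ as in Theorem 1, let $d=\max_i\operatorname{rank}f_i$ and $N=\sum_i\operatorname{rank}f_i$. Algorithm 1 returns either an interval decomposition of $f$ or a structure map whose cokernel has torsion. It uses $O(N)$ multiplications and Smith-normal-form factorizations of matrices of size at most $d\times d$. It therefore runs in finite (respectively, polynomial) time if these operations take finite time (respectively, time polynomial in the matrix dimensions).*

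### 1.1 Contributions

The difficult direction of Theorem 1 is sufficiency. The proofs in [9] construct bases adapted to all images and kernels at once, which requires showing that sums and intersections of these submodules have complements. We observe that it is enough to examine a single map, namely a nonzero $f(a\le b)$ with $b-a$ as large as possible. No statement about sums or intersections of images and kernels is then needed. The entire argument consists of Lemma 2 and the induction that follows it, and it uses no earlier decomposition theorem, not even the one over a field.

### 1.2 Organization

Section 2 fixes notation and discusses earlier work. We prove necessity in Section 3 and sufficiency in Section 4. In Section 5, we put the proof in matrix form and prove Theorem 2. We conclude in Section 6. Appendix A extends the argument to arbitrary rings.

## 2 Background

### 2.1 Persistence modules

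We regard a persistence module as a functor $f:\{0,\dots,m\}\to R\text{-Mod}$. Its *structure maps* are the maps $f(i\le j):f_i\to f_j$, including the identities $f(i\le i)$. To avoid boundary cases, we set $f_{-1}=f_{m+1}=0$.

For $0\le a\le b\le m$, the *interval module* $I^{[a,b]}$ equals $R$ at the indices $a,\dots,b$ and $0$ elsewhere, with identity maps between the copies of $R$. An *interval decomposition* of $f$ is an isomorphism with a direct sum of interval modules. The zero module is the empty sum.

A *submodule* $g\subseteq f$ is a family of submodules $g_i\subseteq f_i$ such that $f(i\le i+1)$ maps $g_i$ into $g_{i+1}$ for each $i$. For submodules $h$ and $g$, we write $f=h\oplus g$ if $f_i=h_i\oplus g_i$ for all $i$. In this case,

$$
\operatorname{coker}f(i\le j)\;\cong\;\operatorname{coker}h(i\le j)\oplus\operatorname{coker}g(i\le j). \tag{1}
$$

The proof of Theorem 1 uses two textbook facts about a PID $R$ [4, Sections 8.2 and 12.1].

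- **(F1)** Any finitely many elements of $R$ have a greatest common divisor, and it is an $R$-linear combination of them (Bézout's identity).
- **(F2)** A submodule of a finitely-generated free $R$-module is free and finitely-generated.

### 2.2 Earlier work beyond vector spaces

Luo and Henselman-Petrusek prove sufficiency twice. The first proof [9, Section 6] shows that the sum of an image and a kernel has a complement, passes to intersections, and then builds compatible bases by a nested induction. The second [9, Appendix A] uses the lattice generated by the images and kernels, together with a theorem of Birkhoff. Their sequel [10] treats arbitrary totally-ordered index sets, building on the finite case and Zorn's lemma.

Upegui Keagy [14] generalizes the criterion to Noetherian rings, with projective modules in place of free ones. For quivers of type $A_n$ with any orientation, that paper imposes conditions on colimits and adapts an argument of Ringel [13]. For totally-ordered sets, it extends an argument of Gan and Upegui Keagy [7] over fields. Both [7] and [14] reduce decomposition to finding one summand at a time, and we share this strategy. The papers [7, 10, 14] cover index sets that we do not.

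The closest source for our splitting step is Pták's proof of the Jordan normal form [12] (see also [2]). For a nilpotent operator over a field, Pták chooses a vector and a functional that pair nontrivially through the last nonzero power. They give a Jordan block and an invariant complement. Lemma 2 is a graded form of this idea, and we claim no novelty for the idea itself. Our point is that the cokernel condition is just what makes it work over a PID, because it lets us choose the pairing to be $1$.

## 3 Proof of Theorem 1: Necessity

This direction is immediate, and the argument is the one in [10].

**Lemma 1 (Necessity).** *If $f$ has an interval decomposition, then every structure map of $f$ has a free cokernel.*

*Proof.* Each structure map of an interval module has cokernel $0$ or $R$. Now apply (1). ∎

## 4 Proof of Theorem 1: Sufficiency

**Theorem 3 (Sufficiency).** *Let $f$ be pointwise free and finitely-generated over a PID $R$. If every structure map of $f$ has a free cokernel, then $f$ has an interval decomposition.*

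We first show how a vector and a functional split off an interval module.

**Lemma 2 (Splitting).** *Let $0\le a\le b\le m$, and suppose that $f(a-1\le b)=0$ and $f(a\le b+1)=0$. Suppose also that a vector $v\in f_a$ and a linear map $\lambda:f_b\to R$ satisfy $\lambda\big(f(a\le b)\,v\big)=1$. Then $f=h\oplus g$ for submodules $h$ and $g$ with $h\cong I^{[a,b]}$.*

*Proof.* For $a\le i\le b$, push $v$ forward and pull $\lambda$ back:

$$
v_i=f(a\le i)\,v,\qquad \lambda_i=\lambda\circ f(i\le b),\qquad h_i=Rv_i,\qquad g_i=\ker\lambda_i .
$$

Because $\lambda_i(v_i)=1$, the module $h_i$ is free on $v_i$, and $f_i=h_i\oplus g_i$. For all other $i$, put $h_i=0$ and $g_i=f_i$.

The map $f(i\le i+1)$ sends $v_i$ to $v_{i+1}$ when $a\le i<b$, and it sends $v_b$ to $f(a\le b+1)\,v=0$ when $i=b$. Hence $h$ is a submodule isomorphic to $I^{[a,b]}$.

It remains to check that $f(i\le i+1)$ maps $g_i$ into $g_{i+1}$. This is automatic unless $a\le i+1\le b$. In that case, $\lambda_{i+1}\circ f(i\le i+1)=\lambda\circ f(i\le b)$. This map equals $\lambda_i$ if $i\ge a$ and equals $0$ if $i=a-1$, so it vanishes on $g_i$. ∎

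*Proof of Theorem 3.* We induct on $\sum_i\operatorname{rank}f_i$. If $f=0$, there is nothing to prove. Otherwise, some structure map is nonzero (for example, an identity). Choose a nonzero $f(a\le b)$ with $b-a$ as large as possible. Then $f(a-1\le b)=0$ and $f(a\le b+1)=0$.

Fix a basis of $f_b$. Write a nonzero element of the image of $f(a\le b)$ as $cw$, where $c\in R$ is a greatest common divisor of its coordinates. The coordinates of $w$ have greatest common divisor $1$, so (F1) gives a linear map $\lambda:f_b\to R$ with $\lambda(w)=1$. The cokernel of $f(a\le b)$ is torsion-free and $c\neq0$, so $w$ is itself in the image, say $w=f(a\le b)\,v$.

Lemma 2 now gives $f\cong I^{[a,b]}\oplus g$. Each $g_i$ is a summand of $f_i$, and by (1), each $\operatorname{coker}g(i\le j)$ is a summand of $\operatorname{coker}f(i\le j)$. By (F2), all of these modules are free and finitely-generated. Since $g$ has smaller total rank than $f$, it has an interval decomposition by induction. Therefore, so does $f$. ∎

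Lemma 1 and Theorem 3 together prove Theorem 1.

## 5 Matrix Algorithm

We now repeat the splitting step with matrices. This section is needed only for Theorem 2.

### 5.1 The matrix algorithm

Identify $f_i$ with $R^{d_i}$, and write $F_{ij}$ for the matrix of $f(i\le j)$. The input consists of the matrices $F_{i,i+1}$.

A *Smith-normal-form factorization* of a matrix $A$ is an equation $SAT=D$ in which $S$ and $T$ are invertible over $R$, the matrix $D$ is diagonal, and each diagonal entry divides the next. If $A\ne0$, then $D_{11}\neq0$ and $R/(D_{11})$ is a summand of $\operatorname{coker}A$. If $A$ is a nonzero row vector, then the columns of $T$ after the first form a basis of $\ker A$.

**Algorithm 1** (Interval decomposition by repeated splitting).

1. For each $i$, let $B_i$ be the $d_i\times d_i$ identity matrix.
2. While some $B_i$ has at least one column, do the following.
   - (a) Let $a$ be the least index such that $B_a$ has a column. Let $b\geq a$ be the greatest index such that $A:=F_{ab}B_a$ is nonzero.
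   - (b) Compute a Smith-normal-form factorization $SAT=D$. If $D_{11}$ is not a unit, stop and return $(a,b)$.
   - (c) Let $v$ be the first column of $B_aT$, and let $\mu$ be the first row of $S$. Record the interval $[a,b]$ and the vectors $F_{ai}v$ for $a\le i\le b$.
   - (d) For $a\le i\le b$, replace $B_i$ by $B_iW_i$, where the columns of $W_i$ form a basis of the kernel of the row vector $\mu F_{ib}B_i$.
3. Return the recorded intervals and vectors.

### 5.2 Correctness of Algorithm 1

**Proposition 1.** *Algorithm 1 terminates. If it stops in step 2(b), then $\operatorname{coker}f(a\le b)$ has torsion, and $f$ has no interval decomposition. Otherwise, it returns an interval decomposition of $f$.*

*Proof.* We show that the following holds at the start of each pass through step 2: there is a splitting $f=h\oplus g$ in which $h$ is the direct sum of the recorded interval submodules and the columns of $B_i$ form a basis of $g_i$. Initially, this holds with $h=0$. The choice of $a$ and $b$ gives $g(a-1\le b)=0$ and $g(a\le b+1)=0$.

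Suppose that $D_{11}$ is not a unit. Then $\operatorname{coker}A\cong h_b\oplus\operatorname{coker}g(a\le b)$ has torsion. Since $h_b$ is free, $\operatorname{coker}g(a\le b)$ has torsion. By (1), so does $\operatorname{coker}f(a\le b)$, and Lemma 1 rules out an interval decomposition.

Suppose that $D_{11}$ is a unit. Since $\mu F_{ab}v=D_{11}$, Lemma 2 applies to $g$ with the vector $v$ and the functional $\lambda=D_{11}^{-1}\mu|_{g_b}$. Step 2(c) records the resulting interval submodule, and step 2(d) computes bases of its complement. The stated property is therefore preserved.

Each completed pass lowers the total rank of $g$, so the algorithm terminates. If it reaches step 3, then $g=0$ and $f=h$. ∎

### 5.3 Complexity of Algorithm 1

*Proof of Theorem 2.* By Proposition 1, it remains to count operations. Consider one pass, and let $\ell=b-a+1$. We find $b$ by computing $F_{ai}B_a$ for increasing $i$, stopping at the first zero product or at $i=m$. We compute the vectors $F_{ai}v$ for increasing $i$ and the rows $\mu F_{ib}$ for decreasing $i$. The pass thus uses $O(\ell)$ multiplications and at most $\ell+1$ Smith-normal-form factorizations.

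The nonzero map $g(a\le b)$ factors through $g_i$ for $a\le i\le b$, so $\ell$ is at most the current total rank of $g$. A completed pass lowers this rank by exactly $\ell$. The values of $\ell$ over all passes therefore sum to at most $N$. ∎

**Remark 1.** Let $M_d$ and $S_d$ be the costs of multiplication and Smith-normal-form factorization for $d\times d$ matrices. Since $N\le(m+1)d$, Algorithm 1 has cost $O\big(md\,(M_d+S_d)\big)$ for $m,d\ge1$. The bound in [9, Section 7.3] is $O\big(m\max(mM_d,\,mS_d,\,R_d)\big)$, where $R_d$ is the cost of inversion. Neither bound dominates the other. Both measure cost by matrix dimensions, and neither controls the bit length of intermediate entries.

## 6 Conclusion

We proved the free-cokernel criterion by repeating one step: a longest nonzero structure map has a primitive vector in its image, and this vector splits off an interval module. The step uses the cokernel hypothesis for only one map. Carrying it out with matrices solves Problems 1 and 2.

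### 6.1 Future directions

For infinite index sets and for zigzag modules, choosing a longest nonzero structure map no longer suffices. It would be interesting to know whether a similar choice shortens the proofs in [10, 14]. It would also be useful to bound the growth of matrix entries in Algorithm 1 when $R=\mathbb Z$.

## Appendix A Arbitrary Coefficient Rings

The same argument works without freeness or finite generation. Let $R$ be any ring. For an $R$-module $P$, define $P^{[a,b]}$ in the same way as $I^{[a,b]}$, with $P$ in place of $R$. A linear map $\phi$ is *regular* (in the sense of von Neumann) if $\phi\psi\phi=\phi$ for some linear map $\psi$. The next theorem is an analogue, for persistence modules, of the Jordan form for nilpotent ring elements with regular powers [8].

**Theorem 4.** *A persistence module $f:\{0,\dots,m\}\to R\text{-Mod}$ is a finite direct sum of modules of the form $P^{[a,b]}$ if and only if all of its structure maps are regular.*

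*Proof.* A map $\phi_1\oplus\phi_2$ is regular if and only if both $\phi_1$ and $\phi_2$ are. For the forward implication, take the diagonal blocks of $\psi$; for the reverse, take $\psi_1\oplus\psi_2$. Identity maps and zero maps are regular, so necessity follows.

For sufficiency, we induct on the number of pairs $i\le j$ with $f(i\le j)\ne0$. If there are none, then $f=0$. Otherwise, choose a nonzero $\phi=f(a\le b)$ with $b-a$ as large as possible, and choose $\psi$ with $\phi\psi\phi=\phi$. Put

$$
P=\operatorname{im}\phi,\qquad v=\psi|_P:P\to f_a,\qquad \lambda=\phi\psi:f_b\to P .
$$

Then $\lambda\phi v=\mathrm{id}_P$. The proof of Lemma 2, with $v_i=f(a\le i)\circ v$ and $h_i=\operatorname{im}v_i$, gives $f\cong P^{[a,b]}\oplus g$. The structure maps of $g$ are regular, and they vanish wherever those of $f$ do. Moreover, $g_a=\ker(\lambda\phi)=\ker\phi$, so $g(a\le b)=0$. The induction hypothesis therefore applies to $g$. ∎

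**Remark 2.** Suppose that each $f_i$ and the cokernel of each structure map are projective. The image of a structure map $\phi:f_i\to f_j$ is then a summand of $f_j$, so it is projective. Hence $f_i\to\operatorname{im}\phi$ has a section. Composing this section with a projection $f_j\to\operatorname{im}\phi$ shows that $\phi$ is regular. Theorem 4 then decomposes $f$, and each $P$ is projective because it is a summand of some $f_a$. For finite totally-ordered index sets, this gives the projective decompositions of [14] with no Noetherian or finite-generation hypothesis. The case $m=1$ over a field is the usual rank normal form of a linear map [1].
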